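\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof of Linear Inefficiency\\ in Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Linear Inefficiency in Sequential Auctions}
\institute{}
\maketitle

\begin{abstract}
Feldman, Lucier and Syrgkanis proved that sequential first-price auctions with
$n$ additive or unit-demand bidders and $m$ items have price of anarchy
$\Omega(\min\{n,m\})$, even for subgame perfect equilibria that survive iterated
elimination of weakly dominated strategies. We give a simpler, self-contained
proof. Their instance passes the effect of a deviation along a chain of bidders,
and is analyzed by induction over auctions with externalities. In our instance a
deviation is irreversible as soon as it happens. From then on every bidder can
bid as if the current item were the only one, and the incentive not to deviate
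comes down to one inequality.
\end{abstract}

\section{Introduction}

Suppose that a seller disposes of $m$ items one after another, holding a
first-price auction for each, and that the $n$ buyers know one another's values.
A buyer may then pass up a bargain because of what winning it would do to later
prices. How much welfare can be lost in this way?

If all bidders are unit-demand, at most half of it is lost \cite{PST12}. Feldman,
Lucier and Syrgkanis \cite{FLS13} showed that admitting additive bidders as well
raises the price of anarchy to $\Omega(\min\{n,m\})$, and that iterated
elimination of weakly dominated strategies (IEWDS) does not remove the bad
equilibria. We give a simpler proof of both statements.

In the instance of \cite{FLS13}, two additive bidders leave many valuable items to
small unit-demand bidders, in order to influence who wins a later, pivotal item.
The small bidders form a chain. One who misses his item displaces the next, who
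displaces the next, and so on up to the pivotal item. The analysis follows this
chain by backward induction, solving an auction with externalities at each link.

We keep the two additive bidders and the last three items of that instance, and
dispense with the chain: \emph{every small bidder wants the pivotal item himself}.
A single small bidder who misses his own item then settles the pivotal auction,
whoever wins the items in between. The induction and the tables of externalities
disappear, and the entire equilibrium is myopic bidding with one exception.
Survival of IEWDS, for which \cite{FLS13} refers to \cite{PST12}, is proved
directly.

\subsection{Related Work}

Paes Leme, Syrgkanis and Tardos \cite{PST12} analyzed sequential auctions by
treating each round as a single-item auction with externalities, and showed that
such an auction has an equilibrium surviving every order of elimination. They
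also gave a linear lower bound for submodular bidders, which is a forerunner of
the construction in \cite{FLS13} and hence of ours. Narayan, Prebet and Vetta
\cite{NPV19} developed the round-by-round approach further. Our
Lemma~\ref{lem:myopic} is an elementary relative of the survival results in
\cite{PST12,NPV19}. Its device of examining the first deleted bid, and placing a
rival's bid just below it, appears in \cite{NPV19}.

Hassidim and Mansour \cite{HM15} gave a very short proof that the price of anarchy
of unrefined equilibria is $\Omega(m)$, already for two additive bidders. Their
equilibrium rests on a threat to bid far above one's value, even for the last
item, so it does not give the statement about IEWDS.

\section{Model and Preliminaries}\label{sec:model}

Bidder $i$ has a value $v_{ij}\ge 0$ for each item $j$. A set $S$ is worth
$\sum_{j\in S}v_{ij}$ to him if he is \emph{additive}, and $\max_{j\in S}v_{ij}$
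if he is \emph{unit-demand}. Utility is value minus payments.

\paragraph{Sequential item auctions.}
One item is sold per round, in a fixed order. The highest bidder wins and pays
his bid, and the bids are then made public. As in \cite{FLS13}, bids are
nonnegative multiples of a negligible increment $\delta$. We choose the unit of
money so that $1/\delta$ is an integer, as large as we please, and all our values
are multiples of $\delta$. Ties, which \cite{FLS13} leaves unspecified, are broken
by a fixed priority order: a bid $x$ of $i$ \emph{beats} a bid $y$ of $j$ if
$x>y$, or if $x=y$ and $i$ precedes $j$. Any order will do, since we decide which
bidder receives which valuation.

Fix a strategy profile whose bids depend only on the winners of earlier rounds.
At a given history, let $w_i$ be the marginal value of the current item to bidder
$i$. Let $f_i(j)$ be the utility that $i$ gains in later rounds if $j$ wins this
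item and the profile is followed afterwards. In the \emph{round game} at this
history each bidder makes one bid. If $j$ wins with bid $x$, then $j$ receives
$w_j-x+f_j(j)$ and each $i\ne j$ receives $f_i(j)$. By the one-shot deviation
principle, the profile is a subgame perfect equilibrium (SPE) if at every history
its bids form a Nash equilibrium of the round game.

\paragraph{Elimination of weakly dominated strategies.}
Each step of a \emph{valid procedure} deletes some strategies of one player. Each
of these must be weakly dominated by a strategy that he keeps: the latter does at
least as well against every undeleted profile of the other players, and better
against one. An SPE \emph{survives IEWDS} if, at every history, no valid procedure
for the round game deletes any of its bids. This round-by-round use of the
refinement is that of \cite{PST12,NPV19} and of the proof in \cite{FLS13}.
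Appendix~\ref{app:iewds} treats elimination in the entire auction.

\paragraph{Price of anarchy.}
The welfare of an allocation is the sum of the bidders' values for it. The price
of anarchy is the largest ratio of optimal welfare to the welfare of an SPE.

\section{A Simple Case: Myopic Bidding}\label{sec:myopic}

We begin with rounds in which the future can be ignored. The \emph{leader} $\ell$
of a round is the first bidder, in priority order, among those with the largest
$w_i$. The \emph{myopic bids} are $\beta_i=\max\{w_i-\delta,0\}$ for $i\neq\ell$,
together with the least bid $\beta_\ell$ of the leader that beats them all.

\begin{lemma}\label{lem:myopic}
Suppose that each bidder $i$ in a round game is of one of two types:
\begin{itemize}
\item[(A)] $w_i\ge2\delta$, and $f_i(j)$ does not depend on $j$;
\item[(B)] $w_i=0$, and $f_i(i)\le f_i(j)$ for all $j$.
\end{itemize}
Then the myopic bids form a Nash equilibrium, and no valid procedure deletes any
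of them.
\end{lemma}

\begin{proof}
For type (B), the bid $\beta_i=0$ is a best reply to every profile, since a higher
bid can only raise his price or turn a loss into a win. In particular it is never
deleted. For type (A) we may take $f_i=0$, and we have $\beta_i<w_i$. (For the
leader, this is because $w_\ell-\delta$ beats all other myopic bids.) Thus a leader
of type (A) wins at a profit and as cheaply as possible, while any other bidder of
type (A) would have to pay at least $w_i$ to win. So $\beta$ is a Nash equilibrium.

Call a bid \emph{live} if it wins against some undeleted profile. We claim that
\emph{no bid $x\le\beta_i$ of any bidder $i$ is deleted while it is live}. Consider
the first violation. Then $i$ has type (A), and $x$ wins at a profit against an
undeleted profile $s$. The bid $x'$ that dominates $x$ must therefore also win
against $s$, with $x'<x$. As $x'<\beta_i$, some rival's bid $\beta_j$ beats $x'$.
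Let $y\le\beta_j$ be the least bid of $j$ that beats $x'$. It has been live all
along, since it wins against $x'$ and the other bids in $s$, so it has not been
deleted. But $x$ beats $y$: either $y=x'$, or $y=x'+\delta$ and $i$ precedes $j$.
Hence, when $j$'s bid in $s$ is replaced by $y$, the bid $x$ makes a profit and
$x'$ loses. This contradicts domination and proves the claim.

Now let $i\ne\ell$ have type (A). If $\beta_i=w_i-\delta$ ceases to be live, then
$i$ has no profitable win left, so $\beta_i$ is a best reply to every undeleted
profile. Thus $\beta_i$ is never deleted. Consequently $\beta_\ell$ is always live,
and it is never deleted either. \qed
\end{proof}

\section{Lower Bound for Additive and Unit-demand Valuations}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $n,m\ge4$ there is an instance with $m$ items and $n$ bidders, each
additive or unit-demand, that has an SPE surviving IEWDS whose welfare is smaller
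than the optimum by a factor of at least $(\min\{n,m\}+3)/7$. Hence the price of
anarchy is $\Omega(\min\{n,m\})$, with or without this refinement.
\end{theorem}

\noindent\textbf{Informal Description.}
Bidders $a$ and $b$ can each obtain a final item almost free, provided that their
common rival $c$ has already bought the item $Y$. Bidder $c$ gets $Y$ only if every
small bidder $p_j$ has received his own item $I_j$, which slightly lowers his
marginal value for $Y$. If $a$ or $b$ takes some $I_j$, he gains $1$ now and loses
$2$ at the end. He gains almost nothing in between, because $a$ and $b$ then have
no reason not to compete.

\medskip
\noindent\textbf{The Lower Bound.}
Let $k=\min\{n,m\}-3$, and take $\epsilon$ and $\delta$ with
$3\delta\le\epsilon\le1/k$. The items are sold in the order
$I_1,\dots,I_k,Y,Z_1,Z_2$. The bidders, in priority order, are
$a,b,p_1,\dots,p_k,c$, and their values are as follows.

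\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{ll||c|c|c|c}
 & & $I_j$ & $Y$ & $Z_1$ & $Z_2$\\ \hline
$a$ & additive & $1$ & $0$ & $2$ & $0$\\
$b$ & additive & $1$ & $0$ & $0$ & $2$\\
$p_i$ & unit-demand & $\epsilon$ if $i=j$, else $0$ & $2$ & $0$ & $0$\\
$c$ & unit-demand & $0$ & $2$ & $2$ & $2$
\end{tabular}
\end{center}

Any surplus bidders or items come last and have only zero values. Bidding $0$ is
always a best reply for such bidders and on such items, so we ignore them. Note
that every positive marginal value is at least $2\delta$.

Call $p_j$ \emph{hungry} if $I_j$ has been sold to someone else. The strategy
profile is this:
\begin{quote}
\emph{If $I_j$ is on sale and nobody is hungry, then $p_j$ bids $\delta$ and all
others bid~$0$. At every other history, everybody bids myopically.}
\end{quote}
We call these rounds \emph{exceptional} and \emph{myopic}, respectively. The
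outcomes of the myopic rounds can be read off the table.
\begin{enumerate}
\item $Z_1$ goes to $a$ and $Z_2$ goes to $b$. Each costs at most $\delta$ if $c$
already holds an item that he values, and $2-\delta$ otherwise.
\item If nobody is hungry, $Y$ goes to $c$, because it adds only $2-\epsilon$ to
the value of each $p_i$. Otherwise it goes to the first hungry bidder, for
$2-\delta$.
\item If somebody is hungry, $I_j$ goes to $a$, for $1-\delta$.
\end{enumerate}
So if somebody is hungry after the sale of $I_j$, the rest of the play is
determined by the first hungry bidder: he buys $Y$, bidders $a$ and $b$ buy
everything else, and \emph{each of these purchases yields a profit of exactly
$\delta$}.

If the profile is followed from the start, each $p_j$ wins $I_j$, and $c,a,b$ win
$Y,Z_1,Z_2$. The welfare is $k\epsilon+6\le7$. Giving $I_1,\dots,I_k$ to $a$ instead
would yield $k+6=\min\{n,m\}+3$. It remains to show that in every round game the
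prescribed bids form a Nash equilibrium and are never deleted.

\paragraph{Myopic rounds.}
We check that Lemma~\ref{lem:myopic} applies. If $I_j$ is on sale, then somebody is
already hungry. The winner of $I_j$ cannot change who is the first hungry bidder,
so every $f_i$ is constant. If $Y$, $Z_1$ or $Z_2$ is on sale, then $f_i=0$ unless
$i$ is $a$ or $b$ and his own final item comes later. In that case $w_i=0$, and by
fact~1 every winner other than $c$ leaves him facing the same, highest, price. So
he has type (B).

\paragraph{Exceptional rounds.}
Let $I_j$ be on sale with nobody hungry. If anyone other than $p_j$ wins it, then
$p_j$ becomes the first hungry bidder. Suppose that the others bid as prescribed.
\begin{itemize}
\item By bidding $0$, bidder $a$ or $b$ gets at least $2-\delta$ from his final
item. Any positive bid wins $I_j$, after which he makes at most $k$ purchases with
profit $\delta$ each. This gives him at most
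\[ (1-\delta)+k\delta\;<\;2-\delta. \]
\item Bidder $p_j$ gets $\epsilon-\delta$ by bidding $\delta$, and less by bidding
more. By bidding $0$ he loses $I_j$ and gets only $\delta<\epsilon-\delta$, from $Y$.
\item Every other bidder $i$ has $w_i=0$, and $f_i(i)=0$ because he would buy
nothing later. Also $f_i\ge0$, as the profile never has anyone bid above his
marginal value. So he has type (B), and $0$ is a best reply to every profile.
\end{itemize}
Thus each prescribed bid is either the unique best reply to the other prescribed
bids, or a best reply to every profile. These bids therefore form a Nash
equilibrium, and none of them can be the first among them to be deleted. This
proves Theorem~\ref{thm:main}. \qed

\section{Extensions of the Lower Bound}

The instance also yields the consequences for other valuation classes that are
drawn in \cite{FLS13}.

\paragraph{Gross substitutes and capacitated valuations.}
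Additive and unit-demand valuations are gross substitutes, so the linear bound
holds for that class. Moreover, $a$ and $b$ each value only $k+1$ items. The price
of anarchy is therefore $\Omega(k)$ when each bidder counts only his best $k_i$
items, for some $k_i\le k+1$.

\paragraph{Budget-additive valuations.}
Each unit-demand valuation in the table equals $\min\{2,\sum_{j\in S}v_{ij}\}$.
Hence the linear bound holds for budget-additive bidders too.

\appendix

\section{Elimination in the Entire Auction}\label{app:iewds}

This appendix is not used in the proof of Theorem~\ref{thm:main}. The definition of
IEWDS in \cite{FLS13} is phrased for an arbitrary game, so one might apply it to
the normal form of the entire auction instead of to the round games.

Requiring survival under \emph{every} valid procedure can then exclude all
profiles, contrary to the existence statement on which \cite{FLS13} relies. Take
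two bidders and two items, where the only positive value is bidder 2's value $1$
for the second item and bidder 1 wins ties. Let $s$ be any strategy of bidder 2,
and let $h$ be the history at which $s$ has met an opening bid of $\delta$. Choose
$y\in\{0,\delta\}$ so that $s$ does not bid $y+\delta$ at $h$. Every strategy of
bidder 1 with a positive opening bid is dominated by always bidding $0$. Delete all
of them except the one that bids $\delta$ and then $y$. Now $s$ is dominated by the
strategy that differs from it only by bidding $y+\delta$ at $h$.

For the entire auction one should therefore ask for survival under a procedure that
is run to completion. Our equilibrium has this property, and its outcome is the
only one left.

\begin{proposition}
For the instance of Section~\ref{sec:main}, some finite valid procedure for the
entire auction keeps our equilibrium and leaves only profiles with the same
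allocation and prices. In particular, nothing more can be deleted.
\end{proposition}

\begin{proof}
We first treat each round game. In a myopic round, delete each bidder's bids above
$\max\{w_i-\delta,0\}$, which that amount dominates. In an exceptional round,
delete his bids above $w_i$. These are dominated by $0$, since there $f_i(i)$ is
the least value of $f_i$ for every $i$. In both cases strictness is witnessed by
the others bidding $0$. Finitely many bids remain, and we continue until none is
dominated. By Section~\ref{sec:main} the prescribed bids remain. We claim that the
winner and the price are now determined.

In a myopic round, let $r$ win when everyone makes his lowest remaining bid. For
$i\ne r$ the lowest bid is not live. Then neither is $\beta_i$, which would
otherwise dominate it (type A) or equal it (type B). As $\beta_\ell$ is live,
$r=\ell$, and the lowest bid of $\ell$ beats every other $\beta_i$. So this bid is
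$\beta_\ell$. It always wins, so no higher bid of $\ell$ remains.

In an exceptional round only $a$, $b$ and $p_j$ can have positive bids left. The
bid $0$ of $p_j$ is gone, because it never wins and is dominated by $\delta$.
Suppose that $a$ or $b$ has a positive bid left, and let $x$ be the weakest such
bid in the order of beating. It wins against the prescribed bids. Whenever it wins,
the other additive bidder bids $0$, so bidding $0$ instead would let $p_j$ win,
which is strictly better. Thus $x$ is dominated, a contradiction. Hence $a$ and $b$
bid only $0$, and $p_j$ bids only $\delta$.

There are finitely many round games, one for each sequence of earlier winners. We
go through them from the last round to the first, copying their procedures. When a
step deletes some bids of $i$, delete every strategy of $i$ that makes such a bid at
a history of this round game consistent with its own earlier bids. That strategy is
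dominated by the one which, at these histories, makes the dominating bid and follows
the equilibrium afterwards. Indeed, later rounds have already been treated, so the
round game gives the true continuation payoffs. Earlier rounds have not, so the
opponents can still reach any such history and make any undeleted bids there.
Our equilibrium strategies are never deleted, and at the end every remaining profile
produces the prescribed winner and price in each round. \qed
\end{proof}

\end{document}
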